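# A short proof that link concordance implies link homotopy in codimension $\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Melikhov's theorem that link concordant link maps of codimension $\ge 3$ are link homotopic. It consists of a dimension count and an ordering of the vertices of a triangulation. It also applies to topological target manifolds, and allows one component to have smaller codimension.

## 1. Introduction and statement of results

A concordance differs from a homotopy in that it need not respect the time coordinate, and one would like to know when this extra freedom makes no difference. For embeddings of codimension $\ge 3$ it makes none, by the Concordance Implies Isotopy Theorem (see Zeeman [16] and Hudson [10]). This paper concerns the same question for maps whose components may cross themselves but not one another.

Let $X=X_1\sqcup\dots\sqcup X_k$ be a compact polyhedron, where the parts $X_i$ may be disconnected, and let $Q$ be a manifold. A *link map* is a continuous map $X\to Q$ under which distinct parts have disjoint images. A *link homotopy* is a homotopy through link maps. Link maps $f_0,f_1$ are *link concordant* if there is a link map $F\colon X\times I\to Q\times I$, with respect to the parts $X_i\times I$, such that $F(x,0)=(f_0(x),0)$ and $F(x,1)=(f_1(x),1)$.

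Link homotopy goes back to Milnor [15]. Giffen [6] and Goldsmith [7] showed that concordant classical links are link homotopic. For link maps of spheres, link concordance was shown to imply link homotopy in certain ranges of dimensions by Koschorke [12] and by Habegger and Kaiser [9]. Bartels and Teichner [1] treated surfaces in 4-manifolds. Borodzik, Powell and Teichner [3] reached codimension $\ge 2$ for spheres in a sphere, and for immersed concordances of closed smooth manifolds. For arbitrary polyhedra, Melikhov [14, Theorem 1.1] proved the following, with $Q$ a PL manifold.

**Theorem 1.1.** *Suppose that $X$ is a compact $n$-polyhedron, $Q$ is an $m$-manifold and $m-n\ge 3$. Then any two link concordant link maps $X\to Q$ are link homotopic.*

The proof in [14] has three stages. It applies Bing's vertical general position [2], builds a sunny collapse of $X\times I$ by an induction with "blisters", and then improves the collapse by means of specially chosen second derived neighborhoods. The proof in [3] rests on Morse and Cerf theory for the stratification of a generic immersion. The proof below needs no collapsing, regular neighborhoods or Morse theory, and no PL or smooth structure on $Q$.

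With a different dimension count, the same argument gives a stronger statement, which I have not found in the literature.

**Theorem 1.2.** *Theorem 1.1 remains true if the hypothesis $m-n\ge3$ is weakened to*
$$\dim X_i+\dim X_j\le 2m-5\quad\text{for all } i\ne j.$$

For example, one part may have codimension 2 if the others have codimension $\ge3$, or codimension 1 if the others have codimension $\ge 4$. The count fails for two parts of codimension 2, so we do not recover that case of [3].

We also reprove the most general result of [14], its Theorem 1.4. Write $N_\varepsilon(x)$ for the open $\varepsilon$-ball about $x$ in a fixed metric on $X$.

**Theorem 1.3.** *Let $X$ and $Q$ be as in 1.1, let $\varepsilon>0$, and let $F\colon X\times I\to Q\times I$ be any map sending $X\times i$ into $Q\times i$ for $i=0,1$. Then $F$ agrees on $X\times\{0,1\}$ with a level-preserving map $\Phi$ that has the following property. Whenever the sets $\Phi(x_1\times I),\dots,\Phi(x_l\times I)$ have a common point, so do the sets $F(N_\varepsilon(x_1)\times I),\dots,F(N_\varepsilon(x_l)\times I)$.*

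Take $\varepsilon$ less than the distance between distinct parts. Then 1.3 shows that, in codimension $\ge3$, concordance implies homotopy also for maps under which no $l$ distinct parts have a common point. For $l=3$ these are the doodles of [5] and [14, Theorem 1.3].

Here is the idea of the proof of 1.1. Projecting $F(x\times I)$ to $Q$ gives a track from $f_0(x)$ to $f_1(x)$. We let each point $x$ travel along its own track, and choose only the timetable. Where tracks from different parts cross, one passes over the other in $Q\times I$. We impose the rule that the point on the lower track must arrive before the point on the upper track departs. This prevents collisions, because a point that has not departed is over nothing, and a point that has arrived is under nothing.

The rule cannot be obeyed if some points wait for one another in a cycle. But a cycle of $r$ tracks depends on $r(n+2)$ parameters and has to satisfy $rm$ equations. So for $m-n\ge3$ there are generically no cycles, and similarly no long chains of waiting points (§2). A continuous timetable is then obtained by triangulating $X$ finely and dispatching the vertices one by one (§3).

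Several ingredients are borrowed. The notion of overshadowing is Zeeman's [16]. The plan of sweeping $X\times I$ by copies of $X$ that do not overshadow themselves, and then projecting to $Q$, is that of [14]. The closest precedent for our way of carrying it out is Goodwillie's work on smooth concordance embeddings [8, §I.C and Ch. II] (see also [13]). There, sunny collapses are given by graphs of functions and are built from a stratification supplied by multijet transversality. Lemmas 2.1 and 3.1 may be viewed as an elementary $C^0$ counterpart of that method. Using Baire's theorem for general position is classical [11], and raising a graph one vertex at a time is known in numerical analysis as tent pitching [4]. No result of these papers is assumed.

All maps are continuous. Manifolds are topological and second countable, and may be noncompact or have boundary. We fix a complete metric on $Q$ and give $Q\times I$ the maximum metric. Then the space $\mathcal C$ of maps $X\times I\to Q$, with the uniform metric, is complete and separable. We use two standard facts about it.

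(A) Maps into the interior of $Q$ are dense in $\mathcal C$. (Push along a collar.)

(B) Given $G\in\mathcal C$ and $\delta>0$, every $g$ sufficiently close to $G$ is joined to $G$ by a homotopy all of whose stages are at distance $<\delta$ from $G$. (Embed $Q$ as a neighborhood retract in a Euclidean space, and retract the linear homotopy.)

## 2. General position

In §§2 and 3 we fix a number $\delta>0$ and a *height function* $u\colon X\times I\to I$ with $u(x,0)=0$ and $u(x,1)=1$. Let $p\colon X\times I\to X$ be the projection.

**Definition.** Let $g\in\mathcal C$. A point $a\in X\times I$ *overshadows* a point $b\in X\times I$ if
$$g(a)=g(b)\quad\text{and}\quad u(a)\ge u(b)+\delta .$$
For $x,y\in X$, possibly equal, write $x\succ y$ if some point of $x\times I$ overshadows some point of $y\times I$. By compactness, the relation $\succ$ is closed in $X\times X$. A *chain of length $r$* for $g$ is a sequence $x_0\succ x_1\succ\dots\succ x_r$, with repetitions allowed.

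**Lemma 2.1.** *If $m-n\ge3$, the maps having no chain of length $n+1$ are dense in $\mathcal C$.*

Call a tuple $(a_1,b_1,\dots,a_r,b_r)$ of points of $X\times I$ *bad* for $g$ if $b_1,\dots,b_r$ are distinct and each $a_i$ overshadows $b_i$.

**Sublemma 2.2.** *Let $\partial Q=\emptyset$, and let $W\subset (X\times I)^{2r}$ be a compact subpolyhedron of dimension $<rm$. The maps having a bad tuple in $W$ form a meager subset of $\mathcal C$.*

*Proof of Sublemma 2.2.* Let $B\subset\mathcal C\times W$ consist of the pairs $(g,w)$ such that $w$ is bad for $g$. Since $B$ is second countable, it suffices to show that each $(g_0,w_0)\in B$ has a neighborhood in $B$ whose projection to $\mathcal C$ is nowhere dense.

Write $w_0=(a_1,b_1,\dots,a_r,b_r)$ and let $Z=\{a_1,b_1,\dots,a_r,b_r\}$. For each $z\in Z$ choose a chart $V_z\cong\mathbb R^m$ about $g_0(z)$, using the same chart for points with the same image. Choose pairwise disjoint compact polyhedral neighborhoods $K_z$ of the points $z\in Z$ with $g_0(K_z)\subset V_z$. Put
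$$\mathcal U=\{g\in\mathcal C\mid g(K_z)\subset V_z\text{ for all }z\in Z\},\qquad D=W\cap\prod_{i=1}^r (K_{a_i}\times K_{b_i}).$$
Then $\mathcal U$ is open, and $\mathcal U\times D$ is a neighborhood of $(g_0,w_0)$. For $g\in\mathcal U$, subtraction in the charts $V_{a_i}=V_{b_i}$ defines a map
$$\Delta_g\colon D\to(\mathbb R^{m})^r,\qquad (a_1',b_1',\dots,a_r',b_r')\mapsto\big(g(b_i')-g(a_i')\big)_{i=1}^r ,$$
which vanishes at every tuple in $D$ that is bad for $g$. As $D$ is compact, the condition $0\notin\Delta_g(D)$ is open. It remains to show that it is dense in $\mathcal U$.

Let $g\in\mathcal U$. Any small change of $g$ on the sets $K_z$ extends to a small change on $X\times I$: apply Tietze's theorem in the charts, on slightly larger disjoint neighborhoods. So we may assume that each restriction $g\colon K_z\to V_z\cong\mathbb R^m$ is PL. Then $\Delta_g(D)$ is a polyhedron of dimension $<rm$, and it misses some arbitrarily small vector $e=(e_1,\dots,e_r)$.

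Define vectors $c_z\in\mathbb R^m$, $z\in Z$, as follows. Put $c_z=0$ if $z$ is none of the $b_i$. Then put $c_{b_i}=c_{a_i}-e_i$, in order of decreasing $u(b_i)$. This makes sense because the $b_i$ are distinct and $u(a_i)>u(b_i)$. Each $c_z$ has norm at most $\sum|e_i|$. Hence there is a map $g'\in\mathcal U$ close to $g$ that equals $g+c_z$ on each $K_z$. Now $\Delta_{g'}=\Delta_g-e$ has no zeros. ∎

*Proof of Lemma 2.1.* By (A) we may assume $\partial Q=\emptyset$. Let $W_r$ consist of the tuples $(a_1,b_1,\dots,a_r,b_r)$ with $p(b_i)=p(a_{i+1})$ for all $i<r$. Let $W_r^\circ\subset W_r$ consist of those which also satisfy $p(b_r)=p(a_1)$. Thus $W_r\cong X^{r+1}\times I^{2r}$ and $W_r^\circ\cong X^r\times I^{2r}$, so
$$\dim W_r^\circ=r(n+2)<rm,\qquad \dim W_{n+1}=(n+1)(n+3)-1<(n+1)m .$$
By 2.2 and Baire's theorem, the maps $g$ with no bad tuple in any of $W_1^\circ,\dots,W_{n+1}^\circ,W_{n+1}$ are dense.

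Suppose that such a $g$ has a chain of length $n+1$. The chain gives a tuple in $W_{n+1}$ in which each $a_i$ overshadows $b_i$. This tuple is not bad, so $b_i=b_j$ for some $i<j$. Choose such a pair with $j-i$ minimal. Then $(a_{i+1},b_{i+1},\dots,a_j,b_j)$ is a bad tuple in $W_{j-i}^\circ$, a contradiction. ∎

## 3. Raising the vertices

**Lemma 3.1.** *Suppose that, for some $r$, the map $g\in\mathcal C$ has no chain of length $r$. Then there is a homotopy $\theta_s\colon X\to I$ from the constant $0$ to the constant $1$ such that, for each $s$, no point of the graph of $\theta_s$ overshadows another point of this graph.*

*Proof.* Given a triangulation of $X$ and vertices $v,w$ of it, write $v\to w$ if $x\succ y$ for some $x$ in the closed star of $v$ and some $y$ in the closed star of $w$. If the triangulation is fine enough, there is no sequence of vertices $w_0\to w_1\to\dots\to w_r$. Otherwise, letting the mesh tend to zero and passing to a convergent subsequence, we would obtain a chain of length $r$, since $\succ$ is closed.

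Fix such a triangulation. The relation $\to$ has no cycles or loops, since going around one repeatedly would give arbitrarily long sequences. So the vertices can be numbered $v_1,\dots,v_N$ in such a way that
$$v_i\to v_j\quad\text{implies}\quad i>j .$$
For $s\in[0,N]$ let $\theta_s$ be linear on each simplex, with $\theta_s(v_i)$ equal to $0$ for $s\le i-1$, to $1$ for $s\ge i$, and to $s-i+1$ in between.

Suppose that $a=(x,\theta_s(x))$ overshadows $b=(y,\theta_s(y))$. Then $u(a)>0$ and $u(b)<1$, whence $\theta_s(x)>0$ and $\theta_s(y)<1$. So $x$ lies in the star of a vertex $v_i$ with $\theta_s(v_i)>0$, and $y$ lies in the star of a vertex $v_j$ with $\theta_s(v_j)<1$. This means that $i-1<s<j$, so $i\le j$. But $x\succ y$ gives $v_i\to v_j$, so $i>j$, a contradiction. ∎

## 4. Proofs of 1.1 and 1.2

*Proof of Theorem 1.1.* Write the link concordance between $f_0$ and $f_1$ as $F=(G,u)$, where $G\in\mathcal C$ and $u$ is a height function. Let $\delta>0$. By 2.1 and (B), there is a homotopy $g_\tau$ from $g_0=G$ to a map $g_1=g$ with no chain of length $n+1$, such that every $g_\tau$ is at distance $<\delta$ from $G$. Apply 3.1 to $g$, and join $f_0$ to $f_1$ by performing in turn the three homotopies
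$$x\mapsto g_\tau(x,0),\qquad x\mapsto g(x,\theta_s(x)),\qquad x\mapsto g_{1-\tau}(x,1).$$

Each stage $\varphi$ of the resulting homotopy has the form $\varphi(x)=g_\tau(x,\theta(x))$ for some $\tau$ and some $\theta\colon X\to I$. Suppose that $\varphi(x)=\varphi(y)$, and put $a=(x,\theta(x))$ and $b=(y,\theta(y))$. Then $G(a)$ and $G(b)$ are less than $2\delta$ apart. Also $|u(a)-u(b)|<\delta$. Indeed, in the first and third homotopies $u(a)=u(b)$, and in the second neither of $a,b$ overshadows the other. Thus
$$\varphi(x)=\varphi(y)\quad\text{implies}\quad \operatorname{dist}\big(F(x,\theta(x)),\,F(y,\theta(y))\big)<2\delta. \tag{$*$}$$

So far we have not used that $F$ is a link map. Since it is, we can take $2\delta$ less than all the distances between the disjoint compact sets $F(X_i\times I)$. Then $(*)$ shows that every stage $\varphi$ is a link map. ∎

*Proof of Theorem 1.2.* Let $n_i=\dim X_i$ and $n=\max n_i$. Add to the definition of "$a$ overshadows $b$" the requirement that $p(a)$ and $p(b)$ lie in different parts. The relation $\succ$ is still closed, and 2.2 and 3.1 hold with the same proofs.

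In the proof of 2.1, keep in $W_r$ and $W_r^\circ$ only the tuples in which $p(a_i)$ and $p(b_i)$ lie in different parts for every $i$. Then $W_r$ is a disjoint union of products $X_{i_0}\times\dots\times X_{i_r}\times I^{2r}$ in which consecutive indices differ. Similarly, $W_r^\circ$ is a disjoint union of products $X_{i_1}\times\dots\times X_{i_r}\times I^{2r}$ in which cyclically consecutive indices differ. Adding up the inequalities $\frac12(n_i+n_j)\le m-\frac52$ over consecutive pairs of indices gives
$$\dim W_r^\circ\le r\left(m-\tfrac12\right)<rm,\qquad \dim W_r\le r\left(m-\tfrac12\right)+n .$$
The last number is less than $rm$ for $r=2n+1$. Hence 2.1 holds with $2n+1$ in place of $n+1$. The proof of 1.1 now yields $(*)$ for $x$ and $y$ in different parts, which is all that it needs. ∎

## 5. Proof of 1.3

*Proof of Theorem 1.3.* For $z\in F(X\times I)$, let $E_z$ be the compact set of points of $X$ at distance $\ge\varepsilon$ from $p(F^{-1}(z))$. The set
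$$O_z=F(X\times I)\setminus F(E_z\times I)$$
is open in $F(X\times I)$ and contains $z$. By Lebesgue's covering lemma, there is a $\delta>0$ such that every subset of $F(X\times I)$ of diameter $\le2\delta$ lies in some $O_z$.

With this $\delta$, the proof of 1.1 gives a homotopy $\varphi_t$, $t\in I$, between the two ends of $F$, each stage of which satisfies $(*)$. Put $\Phi(x,t)=(\varphi_t(x),t)$.

Suppose that the sets $\Phi(x_i\times I)$, $i=1,\dots,l$, have a common point. Then $\varphi_t(x_1)=\dots=\varphi_t(x_l)$ for some $t$. Let $\theta$ be the function corresponding to this stage. By $(*)$, the points $F(x_i,\theta(x_i))$ all lie in one set $O_z$. Hence no $x_i$ belongs to $E_z$, which means that $z\in F(N_\varepsilon(x_i)\times I)$ for every $i$. ∎
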